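\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Global dynamics of an SIS reaction-diffusion model with unequal diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SIS epidemic model of Allen, Bolker, Lou and Nevai in a bounded domain $\Omega$. Their conjecture that the endemic equilibrium is globally stable is known for equal diffusion rates $d_S=d_I$, and was recently disproved in general. We prove it for all transmission and recovery rates when $|d_S/d_I-1|\le\ve_0$, where $\ve_0>0$ depends only on the shape of $\Omega$, and only on the dimension if $\Omega$ is convex. Local stability holds in every domain when $1/2\le d_S/d_I\le 2$. In time-periodic environments there is no such range: endemic periodic solutions are unique for all choices of the coefficients if and only if $d_S=d_I$.
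\end{abstract}

\section{Introduction}

We consider the susceptible-infected-susceptible (SIS) system
\begin{equation}\label{SIS}
\begin{cases}
S_t=d_S\Delta S-\beta\dfrac{SI}{S+I}+\gamma I, & x\in\Omega,\ t>0,\\[2mm]
I_t=d_I\Delta I+\beta\dfrac{SI}{S+I}-\gamma I, & x\in\Omega,\ t>0,\\[2mm]
\partial_\nu S=\partial_\nu I=0, & x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
proposed by Allen, Bolker, Lou and Nevai \cite{ABLN}. Here $S$ and $I$ are the densities of susceptible and infected individuals, $d_S$ and $d_I$ are their diffusion rates, and $\beta$ and $\gamma$ are the rates of transmission and recovery. Unless stated otherwise, the following hypotheses are in force:
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^n$ is a bounded smooth domain, and $d_S,d_I>0$;
\item[(A2)] $\beta=\beta(x)$ and $\gamma=\gamma(x)$ are positive and H\"older continuous on $\Ob$;
\item[(A3)] the initial data $S_0,I_0\in C(\Ob)$ are nonnegative, and $I_0\not\equiv0$.
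\end{enumerate}

The mass $m=\int_\Omega(S+I)\,dx$ is conserved, and the basic reproduction number is
\[
\mc R_0=\sup_{0\ne\phi\in H^1(\Omega)}\frac{\int_\Omega\beta\phi^2}{\int_\Omega (d_I|\nabla\phi|^2+\gamma\phi^2)}.
\]
It is shown in \cite{ABLN} that the disease dies out if $\mc R_0<1$, and that for $\mc R_0>1$ there is exactly one positive steady state $(S^*,I^*)$ of mass $m$, the \emph{endemic equilibrium}. The authors conjectured that it is globally stable. Our aim is to understand how the truth of this conjecture depends on $d_S/d_I$ when nothing further is assumed about $\beta$ and $\gamma$. We begin with what is known.

Peng and Liu \cite{PL} proved the conjecture in two cases. If $d_S=d_I$, the total density $S+I$ solves the heat equation and the system reduces to a scalar equation. If $\beta/\gamma$ is constant, the equilibrium is constant and a Lyapunov functional is available. Peng and Zhao \cite{PZ} allowed $\beta$ and $\gamma$ to be periodic in time. They proved uniform persistence and the existence of an endemic periodic solution when $\mc R_0>1$. They obtained its global attractivity in the same two cases, leaving uniqueness and attractivity open otherwise. Bai, Du, Li and Zhou \cite{BDLZ} gave a stability criterion for nonconstant equilibria and applied it when one diffusion rate is small or large. Very recently, Li, Song, Zhang and Zhou \cite{LSZZ} constructed nonstationary positive periodic solutions of \eqref{SIS} on an interval, for suitable diffusion rates and time-independent coefficients. The conjecture is therefore false without some restriction. As far as we know, it has not been established for any ratio $d_S/d_I$ other than $1$.

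Our main result establishes it for a whole interval of ratios.

\begin{theorem}\label{ThG}
There is $\ve_0=\ve_0(\Omega)\in(0,1/2]$ with the following property. If
\[
|d_S/d_I-1|\le\ve_0,
\]
then for all $\beta,\gamma$ with $\mc R_0>1$, every solution of \eqref{SIS} converges uniformly on $\Ob$, as $t\to\infty$, to the endemic equilibrium of the same mass. The constant $\ve_0$ is invariant under dilations of $\Omega$, and depends only on $n$ if $\Omega$ is convex.
\end{theorem}

The point is that $\ve_0$ does not depend on $\beta$, $\gamma$ or the size of the diffusion rates. For local stability we obtain an explicit interval that does not depend on the domain or the dimension either.

\begin{theorem}\label{ThL}
If $1/2\le d_S/d_I\le2$ and $\mc R_0>1$, then the endemic equilibrium is locally exponentially stable among solutions of the same mass.
\end{theorem}

Thus, in the setting of Theorem \ref{ThG}, the equilibrium is globally asymptotically stable and each solution converges exponentially fast.

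For fixed coefficients one may try to perturb from the case $d_S=d_I$, but the resulting interval of ratios depends on $\beta$ and $\gamma$. The third result shows that in time-periodic environments this dependence cannot be removed.

\begin{theorem}\label{ThP}
Assume (A1), and let $\beta,\gamma$ depend on $(x,t)$.
\begin{enumerate}
\item[(i)] If $d_S=d_I$, then for all positive, H\"older continuous, $T$-periodic $\beta,\gamma$, system \eqref{SIS} has at most one positive $T$-periodic solution of a given mass.
\item[(ii)] If $d_S\ne d_I$, then there are $T>0$ and smooth positive $T$-periodic $\beta,\gamma$ for which \eqref{SIS} has at least two positive $T$-periodic solutions of each mass $m>0$.
\end{enumerate}
\end{theorem}

Part (i) is known \cite{PZ} and is included for comparison. The example of \cite{LSZZ}, with its coefficients regarded as periodic, gives nonuniqueness for particular diffusion rates on an interval. Part (ii) covers every pair $d_S\ne d_I$ and every domain.

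In biological terms, if infection changes mobility only slightly, then no spatial arrangement of risk can sustain oscillations. With seasonal forcing, any change of mobility can make the long-term outcome depend on the initial state. We do not determine the full set of ratios for which the autonomous conjecture holds. In particular, we do not know whether Theorem \ref{ThG} extends to the interval of Theorem \ref{ThL}.

Our starting point is the work of Fang, Peng and Zhao \cite{FPZ} on forced waves. They treat the infected class of an SIS model with equal diffusion rates as a scalar subhomogeneous population in an environment supplied by its host. They prove uniqueness by sliding a multiple of one solution until it touches another, following Berestycki and Rossi \cite{BR}. When $d_S\ne d_I$, the role of the environment is played by $W=d_SS+d_II$, which now reacts to $I$. We slide a solution against its own time translates, and find that $\log I$ varies in time no faster than $\log W$, whatever $\beta$ and $\gamma$ are. We then show that the feedback from $I$ to $W$ contracts a H\"older seminorm in time. This step is a pointwise weighted form of maximal regularity in H\"older spaces \cite{Sin}. Maximal regularity has been used before to exploit close diffusion rates, for instance in the $L^p$ estimates of \cite{CDF}. The proof of Theorem \ref{ThP} accumulates a small effect over many shrinking scales, in the spirit of the blow-up examples of Pierre and Schmitt \cite{PS}.

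Section 2 contains a priori bounds, the sliding lemma and a heat kernel estimate. Theorems \ref{ThG}, \ref{ThL} and \ref{ThP} are proved in Sections 3, 4 and 5. Section 6 applies the first two to a model in which contacts decrease with prevalence.

\section{Preliminaries}

Put $N=S+I$ and $r(x,i)=\beta(x)(1-i)-\gamma(x)$, so that the reaction terms in \eqref{SIS} are $\mp I\,r(x,I/N)$. In Sections 2--4 we assume $\mc R_0>1$. Apart from its regularity, we use only the following properties of $r$ on $\Ob\times[0,1]$:
\begin{equation}\label{rprop}
\partial_ir<0,\qquad r(x,1)<0,\qquad \sigma_0>0,
\end{equation}
where $\sigma_0$ is the principal Neumann eigenvalue of $d_I\Delta+r(x,0)$. The last inequality is equivalent to $\mc R_0>1$.

Define
\[
W=d_SS+d_II,\qquad J=d_II,\qquad \ve=1-d_S/d_I .
\]
Adding the equations gives $N_t=\Delta W$. Hence $0\le J\le W$ and
\begin{equation}\label{JW}
J_t=d_I\Delta J+J\,g(x,J/W),\qquad W_t=d_S\Delta W+\ve J_t,
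\end{equation}
with Neumann boundary conditions, where
\[
g(x,z)=r\Big(x,\frac{d_Sz}{d_I(1-z)+d_Sz}\Big),\qquad \partial_zg<0\quad\text{for } z\in[0,1].
\]
We write $P_s$ for the Neumann heat semigroup on $\Omega$ and $\Gamma(s,x,y)$ for its kernel.

The following bounds are known \cite{PZ}. We give a short proof that uses only \eqref{rprop}.

\begin{lemma}\label{bounds}
Every solution of \eqref{SIS} is bounded for $t\ge2$ and satisfies $\inf_{\Ob\times[1,\infty)}I>0$.
\end{lemma}

\begin{proof}
Since $r$ is bounded and $\Gamma(d_I,\cdot,\cdot)$ lies between two positive constants,
\[
C^{-1}\int_\Omega I(\cdot,t)\le I(x,t+1)\le C\int_\Omega I(\cdot,t).
\]
So $I$ is bounded and $\max I(\cdot,t)\le C\min I(\cdot,t)$ for $t\ge1$. From $r(x,1)<0$ we get $-CS\le -Ir\le CI$. It follows that $S$ is bounded for $t\ge 2$ and that $S(x,t+1)\ge C^{-1}\int_\Omega S(\cdot,t)$. In particular, $N\ge C^{-1}$ for $t\ge1$. Let $\phi>0$ be the eigenfunction associated with $\sigma_0$, and let $y(t)=\int_\Omega\phi I$. For $t\ge1$,
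\[
y'=\sigma_0y+\int_\Omega\phi I\,[r(x,I/N)-r(x,0)]\ge\sigma_0y-Cy^2 .
\]
Thus $y$, and with it $\min I$, is bounded away from zero.
\end{proof}

By a \emph{positive entire solution} we mean a bounded classical solution on $\Ob\times\R$ with $S\ge0$ and $\inf I>0$. By Schauder estimates, such a solution has bounded derivatives, and its time translates are precompact in $C^{2,1}_{\rm loc}(\Ob\times\R)$. The next lemma adapts the sliding argument of \cite[Lemma 3.2]{FPZ} to two different environments.

\begin{lemma}\label{slide}
{\sc (Sliding)} Any two positive entire solutions satisfy
\[
\sup_{\Ob\times\R}\frac{J_1}{J_2}\le\sup_{\Ob\times\R}\frac{W_1}{W_2}.
\]
\end{lemma}

\begin{proof}
Suppose that $k:=\sup J_1/J_2>\sup W_1/W_2$. After translating both solutions in time and passing to a limit, we may assume that $z=J_1/J_2$ equals $k$ at some $(x_0,0)\in\Ob\times\R$. At this point $J_1/W_1>J_2/W_2$. Also $z_t=0$, $\nabla z=0$ and $\Delta z\le0$ there; this includes the case $x_0\in\partial\Omega$, because $\partial_\nu z=0$. But
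\[
z_t=d_I\Delta z+2d_I\nabla\log J_2\cdot\nabla z+z\,[g(x,J_1/W_1)-g(x,J_2/W_2)],
\]
and the right-hand side is negative at $(x_0,0)$.
\end{proof}

For a positive function $F$ on $\Ob\times\R$, set
\[
\ell_F(h)=\sup_{x,t}|\log F(x,t+h)-\log F(x,t)|.
\]
This is an even, subadditive function of $h$. The system is autonomous, so Lemma \ref{slide} applies to a positive entire solution and its translate by $h$, in either order. We obtain
\begin{equation}\label{key}
\ell_J(h)\le\ell_W(h)\qquad\text{for all } h\in\R .
\end{equation}

\begin{lemma}\label{kernel}
There are $K_1,K_2\ge1$ such that, for all $R>0$, $s\in[R,2R]$ and $f\in C(\Ob)$,
\begin{equation}\label{hk}
|\Delta^kP_sf|\le K_1R^{-k}P_{K_2R}|f|\quad\text{in }\Ob,\qquad k=1,2 .
\end{equation}
They are invariant under dilations of $\Omega$, and depend only on $n$ if $\Omega$ is convex.
\end{lemma}

\begin{proof}
Let $V(x,s)=|\Omega\cap B(x,\sqrt s)|$. We use the Gaussian estimates
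\[
\Gamma(s,x,y)\ge\frac{e^{-C|x-y|^2/s}}{C\,V(x,s)},\qquad
s^k|\partial_s^k\Gamma(s,x,y)|\le\frac{C\,e^{-|x-y|^2/(Cs)}}{V(x,s)}\quad(k=0,1,2),
\]
and the doubling property $V(x,4s)\le CV(x,s)$, all valid for every $s>0$. See \cite{GS} for these estimates, \cite{Dav} for the passage from $k=0$ to $k\ge1$, and \cite{LY} for the fact that $C$ depends only on $n$ in convex domains. With $K_2=2C^2$ they give $|\partial_s^k\Gamma(s,x,y)|\le K_1R^{-k}\Gamma(K_2R,x,y)$ for $s\in[R,2R]$. This is \eqref{hk}, which is scale invariant.
\end{proof}

\section{Global attractivity}

We derive Theorem \ref{ThG} from three lemmas about a fixed positive entire solution. Rescale time so that $d_S=1$, and assume $|\ve|\le1/2$. Throughout this section, the constants $C,C_1,C_2$ depend only on $K_1$ and $K_2$.

Let $\eta(s)=1/(\pi\cosh s)$. Then $\int_\R\eta=1$, $|\eta'|\le\eta$ and $e^{-|s|}\le\pi\eta(s)\le2e^{-|s|}$. For a function $\zeta$ on $\R$, write $\zeta_h(s)=h^{-1}\zeta(s/h)$, and let $*$ denote convolution in time. Define
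\[
U_h=\eta_h*W,\qquad h>0 .
\]
By \eqref{JW} we have $\Delta U_h=(\eta_h)'*(W-\ve J)$, so $|\Delta U_h|\le 2U_h/h$. Since $\partial_\nu U_h=0$, the comparison principle gives
\begin{equation}\label{PU}
P_sU_h(\cdot,t)\le e^{2s/h}U_h(\cdot,t),\qquad s\ge0 .
\end{equation}

\begin{lemma}\label{feedback}
{\sc (Feedback)} Let $t\in\R$, $J_0\in C(\Ob)$ and $\theta:(0,\infty)\to(0,\infty)$ satisfy
\[
(\eta_R*|J-J_0|)(\cdot,t)\le\theta(R)\,U_R(\cdot,t)\quad\text{in $\Ob$ for all } R>0 .
\]
Then at every point of $\Ob\times\{t\}$, and for every $h>0$,
\[
h|\partial_tU_h|+h|\partial_hU_h|\le C_1|\ve|\sum_{j\ge1}2^{-j}\theta(2^jh)\,U_{2^jh}.
\]
\end{lemma}

\begin{proof}
With $\xi(s)=s\eta(s)$ we have $\partial_hU_h=-\partial_t(\xi_h*W)$. So it suffices to estimate $Z_t$, where $Z=\zeta_h*W$ and $\zeta\in\{\eta,\xi\}$. In both cases $|\zeta|+|\zeta'|+|\zeta''|\le Ce^{-|s|/2}$.

Let $Y=\zeta_h*(J-J_0)$. Then $Z_t-\Delta Z=\ve Y_t$. Duhamel's formula for $Z_t$ reads
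\[
Z_t(t)=P_\tau Z_t(t-\tau)+\ve\int_0^\tau P_sY_{tt}(t-s)\,ds .
\]
On $(h,\tau)$ we use the identity
\[
P_sY_{tt}(t-s)=\Delta^2P_sY(t-s)-\frac{d}{ds}\big[P_sY_t(t-s)+\Delta P_sY(t-s)\big].
\]
The terms evaluated at $\tau$ add up to $\Delta P_\tau(Z-\ve Y)(t-\tau)$, which tends to zero as $\tau\to\infty$ by \eqref{hk}. Therefore
\begin{equation}\label{rep}
\begin{split}
Z_t(t)=\ve\Big[&\int_0^hP_sY_{tt}(t-s)\,ds+P_hY_t(t-h)+\Delta P_hY(t-h)\\
&+\int_h^\infty\Delta^2P_sY(t-s)\,ds\Big].
\end{split}
\end{equation}

For $0\le s\le h$ and $k\le2$ we have $|(\zeta_h)^{(k)}(\sigma-s)|\le Ch^{-k}\eta_{2h}(\sigma)$ for all $\sigma\in\R$. Hence
\[
|\partial_t^kY(t-s)|\le Ch^{-k}\theta(2h)U_{2h}(t).
\]
By \eqref{hk} and \eqref{PU}, the first three terms in the bracket of \eqref{rep} are at most $Ch^{-1}\theta(2h)U_{2h}(t)$ in absolute value.

For $R\ge h$ we have
\[
\int_R^{2R}|\zeta_h(\sigma-s)|\,ds\le Ce^{-(|\sigma|-2R)_+/(2h)}\le CR\,\eta_{2R}(\sigma).
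\]
Using \eqref{hk} and \eqref{PU} again,
\[
\int_R^{2R}|\Delta^2P_sY(t-s)|\,ds\le \frac{C}{R^2}P_{K_2R}\int_R^{2R}|Y(t-s)|\,ds\le \frac{C}{R}\,\theta(2R)U_{2R}(t).
\]
Summing over $R=2^{j-1}h$, $j\ge1$, finishes the proof.
\end{proof}

We have no pointwise bounds on $W$ that are uniform in $\beta$ and $\gamma$. The next lemma takes their place.

\begin{lemma}\label{slow}
{\sc (Slow variation)} If $|\ve|\le1/(8C_1)$, then on $\Ob\times\R$
\[
(h/R)^{1/4}\le U_R/U_h\le(R/h)^{1/4},\qquad 0<h\le R .
\]
\end{lemma}

\begin{proof}
Since $0<J\le W$, Lemma \ref{feedback} applies with $J_0=0$ and $\theta=1$. Fix $(x,t)$ and $h$. As $W$ is bounded, the function $R\mapsto R^{-1/4}U_R(x,t)$ attains its maximum over $[h,\infty)$ at some $R_*$. Then $U_{2^jR_*}\le2^{j/4}U_{R_*}$ for $j\ge1$, and so at $R=R_*$
\[
R|\partial_RU_R|\le C_1|\ve|\sum_{j\ge1}2^{-3j/4}\,U_R<\tfrac14U_R .
\]
The function thus has a negative derivative at $R_*$, which forces $R_*=h$. Consequently $h|\partial_hU_h|\le U_h/4$ for every $h>0$. Integration in $h$ gives the result.
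\end{proof}

\begin{lemma}\label{rigid}
{\sc (Rigidity)} There is $\ve_0\in(0,1/2]$, depending only on $K_1$ and $K_2$, such that every positive entire solution is stationary when $|\ve|\le\ve_0$.
\end{lemma}

\begin{proof}
Let $|\ve|\le\min\{1/2,1/(8C_1)\}$. By \eqref{key}, it is enough to show that $\ell_W\equiv0$. Suppose not. Since $\log W$ is Lipschitz in $t$, the number
\[
A=\sup_{h>0}\frac{\min\{\ell_W(h),1\}}{\sqrt h}
\]
is positive and finite. Put $h_0=A^{-2}$. By \eqref{key} and the continuity of $\ell_W$,
\begin{equation}\label{hold}
\ell_J(s)\le\ell_W(s)\le\sqrt{|s|/h_0}\qquad\text{for } |s|\le h_0 .
\end{equation}

{\it Claim 1. On $\Ob\times\R$, and for every $h>0$,}
\[
h|\partial_tU_h|+h|\partial_hU_h|\le C|\ve|\sqrt{h/h_0}\;W.
\]

We first show how the claim gives a contradiction. Since $U_h\to W$ as $h\to0$, integration in $h$ yields $|W-U_h|\le C|\ve|\sqrt{h/h_0}\,W$. Let $h\le4h_0$. By \eqref{hold} and subadditivity, the values of $W(x,\cdot)$ on $[t,t+h]$ differ by a factor of at most $e^4$. We compare $W$ with $U_h$ at the times $t$ and $t+h$, and use the bound on $\partial_tU_h$ in between. This gives
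\[
|W(x,t+h)-W(x,t)|\le C_2|\ve|\sqrt{h/h_0}\,\min\{W(x,t),W(x,t+h)\}.
\]
Hence $\ell_W(h)\le C_2|\ve|A\sqrt h$ for $h\le4h_0$. For $h\ge4h_0$ we have $1\le A\sqrt h/2$. If $C_2|\ve|\le1/2$, these two bounds give $A\le A/2$, which is impossible. So we may take $\ve_0=\min\{1/2,1/(8C_1),1/(2C_2)\}$.

It remains to prove Claim 1. Fix $t$. Functions written without arguments are evaluated at time $t$. We first check that
\begin{equation}\label{comp}
C^{-1}W\le U_R\le CW\qquad\text{for } R\le h_0 .
\end{equation}
The lower bound follows from \eqref{hold}. For the upper bound, note that $\eta_R(s)\le4e^{-3}\eta_{2R}(s)$ when $|s|\ge6R$. By Lemma \ref{slow}, these values of $s$ contribute at most $4e^{-3}2^{1/4}U_R<U_R/2$ to $U_R$. For $|s|\le6R$ we have $W(t-s)\le e^6W(t)$. Thus $U_R\le2e^6W$.

Now take $J_0=J(\cdot,t)$ and let $O_R=\eta_R*|J-J_0|$. Suppose first that $R\le h_0$. For $|s|\le h_0$, inequality \eqref{hold} gives
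\[
|J(t-s)-J_0|\le2\sqrt{|s|/h_0}\;W(t).
\]
For $|s|\ge h_0$ we use $|J(t-s)-J_0|\le W(t-s)+W(t)$ together with
\[
\eta_R(s)\le 2\frac{h_0}{R}e^{1-h_0/R}\eta_{h_0}(s)\le C\sqrt{R/h_0}\;\eta_{h_0}(s).
\]
With \eqref{comp}, this gives
\[
O_R\le C\sqrt{R/h_0}\,(W+U_{h_0})\le C\sqrt{R/h_0}\;U_R .
\]
If instead $R\ge h_0$, then \eqref{comp} and Lemma \ref{slow} give
\[
O_R\le U_R+W\le C(R/h_0)^{1/4}U_R,\qquad U_R\le C(R/h_0)^{1/4}W .
\]
So Lemma \ref{feedback} applies with $\theta(R)=C\min\{(R/h_0)^{1/2},(R/h_0)^{1/4}\}$, and
\[
\theta(R)U_R\le C\sqrt{R/h_0}\;W\qquad\text{for all } R>0.
\]
Since $\sum_j2^{-j/2}<\infty$, Claim 1 follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{ThG}.}
Let $(S,I)$ be a solution of mass $m$, and let $t_k\to\infty$. By Lemma \ref{bounds} and Schauder estimates, a subsequence of $(S,I)(\cdot,\cdot+t_k)$ converges to a positive entire solution of mass $m$. By Lemma \ref{rigid}, this limit is a steady state.

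For any steady state, $\Delta W=0$ and so $W$ is constant. By Lemma \ref{slide}, two positive steady states satisfy $J_1/J_2\equiv W_1/W_2$. They are therefore proportional, and they coincide if their masses agree. Hence every subsequential limit is $(S^*,I^*)$. The statements about $\ve_0$ follow from Lemma \ref{kernel}. \qed

\section{Local stability}

Rescale time so that $d_I=1$, and write $\rho=d_S=1-\ve$. At the endemic equilibrium $W^*$ is constant, and $p=J^*/W^*$ takes values in $(0,1]$. Substitute $W=W^*(1+\omega)$ and $J=J^*(1+\chi)$ into \eqref{JW} and linearize. The eigenvalue problem on perturbations of zero mass is
\begin{equation}\label{eig}
\begin{cases}
\lambda\chi=p^{-2}\operatorname{div}(p^2\nabla\chi)+k(\omega-\chi),\\
\lambda(\omega-\ve p\chi)=\rho\Delta\omega,\qquad \int_\Omega(\omega-\ve p\chi)=0,
\end{cases}
\end{equation}
with Neumann conditions, where $k=-p\,\partial_zg(x,p)>0$.

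The linearized operator is sectorial and has compact resolvent. By the principle of linearized stability \cite[Theorem 5.1.1]{Hen}, Theorem \ref{ThL} is a consequence of the next lemma.

\begin{lemma}\label{spec}
If $1/2\le\rho\le2$, then \eqref{eig} has no eigenvalue with $\operatorname{Re}\lambda\ge0$.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $\omega$ is constant and $\chi=\omega$. Since $1-\ve p>0$, the integral condition gives $\omega=0$.

Now let $\lambda=|\lambda|e^{i\vartheta}\ne0$ with $\cos\vartheta\ge0$. If $\omega\equiv0$, testing the first equation with $p^2\bar\chi$ gives $\chi\equiv0$. So we may normalize $\|\omega\|=1$, where $\|\cdot\|$ is the $L^2(\Omega)$ norm. Set
\[
z=\chi-\frac\omega2,\qquad X=\|pz\|,\qquad Y=\frac{\|p\nabla z\|}{|\lambda|^{1/2}},\qquad y=\frac{\|\nabla\omega\|}{|\lambda|^{1/2}} .
\]

Multiply the first equation of \eqref{eig} by $p^2(\bar\chi-\bar\omega)/|\lambda|$ and integrate. We use
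\[
\chi(\bar\chi-\bar\omega)=|z|^2-\tfrac14|\omega|^2+i\operatorname{Im}(\omega\bar z),
\]
the same identity for gradients, and $\int kp^2|\chi-\omega|^2\ge0$. The result is
\[
e^{i\vartheta}(a+ia')+b+ib'=0,
\]
with real numbers satisfying
\[
a\ge X^2-\tfrac14,\qquad |a'|\le X,\qquad b\ge Y^2-\tfrac14y^2,\qquad |b'|\le yY .
\]
Taking real parts before and after multiplication by $e^{-i\vartheta}$ gives
\[
b=a'\sin\vartheta-a\cos\vartheta,\qquad a=-b\cos\vartheta-b'\sin\vartheta .
\]
Suppose that $a>0$. Then $b\le X$, so $Y^2\le y^2/4+X$. If $b\ge0$, then $a\le yY$. If $b<0$, then $|b|\le y^2/4-Y^2$, and so
\[
a^2\le b^2+b'^2\le(y^2/4+Y^2)^2\le y^4/4 .
\]
In both cases we conclude that
\begin{equation}\label{in1}
a>0\quad\Longrightarrow\quad a^2\le\tfrac14y^4+y^2X .
\end{equation}

Next multiply the second equation of \eqref{eig} by $\bar\omega/|\lambda|$ and integrate. With $\mu=\int(1-\ve p/2)|\omega|^2>0$, we get $e^{i\vartheta}\mu+\rho y^2=\ve e^{i\vartheta}\int pz\bar\omega$. Since $\cos\vartheta\ge0$,
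\begin{equation}\label{in2}
\mu^2+\rho^2y^4\le\ve^2X^2 .
\end{equation}
This excludes $\rho=1$, and two cases remain.

(i) $1/2\le\rho<1$. Here $\mu\ge3/4$, and \eqref{in2} gives $X\ge3/2$ and $y^2\le X$. Then $a\ge X^2-1/4\ge4X/3$, whereas \eqref{in1} gives $a^2\le5X^2/4$.

(ii) $1<\rho\le2$. Here $\mu\ge1$, and \eqref{in2} gives $X\ge1$ and $y^2<X/2$. Then $a\ge 3X/4$, whereas \eqref{in1} gives $a^2<9X^2/16$.

Each case is contradictory.
\end{proof}

\section{Time-periodic environments}

When $\beta$ and $\gamma$ depend on time, a translate of a solution is no longer a solution and \eqref{key} is lost. We prove Theorem \ref{ThP}(ii) by designing coefficients whose Poincar\'e map is close to a prescribed scalar map. Assume $d_S\ne d_I$.

We use $(N,I)$ as the state variable, in the open set
\[
\mc X=\{(N,I)\in C(\Ob)^2:\ 0<I<N\text{ on }\Ob\}.
\]
Call a map of $\mc X$ \emph{exact} if, for some $\tau>0$, it is the time-$\tau$ map of \eqref{SIS} with smooth $\beta,\gamma\ge0$ that vanish near $t=0$ and $t=\tau$. Exact maps are continuous, and their compositions are exact. An example is pure diffusion,
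\[
D_\tau(N,I)=\big(P_{d_S\tau}N+(P_{d_I\tau}-P_{d_S\tau})I,\ P_{d_I\tau}I\big).
\]
Call a continuous map $\mc X\to\mc X$ \emph{attainable} if, on each compact subset of $\mc X$, it is a uniform limit of exact maps.

Attainable maps preserve the spatial mean $\overline N$. A continuous map $\mc X\to\mc X$ that can be approximated uniformly on each compact set by attainable maps is attainable. So is a composition of attainable maps: approximate the first map on the given compact set, and then approximate the second on the compact image. All limits below are uniform on compact subsets of $\mc X$.

\begin{lemma}\label{elem}
The following maps, each of which leaves $N$ unchanged, are attainable:
\begin{enumerate}
\item[(i)] $I\mapsto AI$, where $A\in C(\Ob)$ and $0<A\le1$;
\item[(ii)] $I\mapsto ANI/(N-I+AI)$, where $A\in C(\Ob)$ and $A\ge1$;
\item[(iii)] $I\mapsto N/2$;
\item[(iv)] $C_{y,\phi}:\ I\mapsto \dfrac{N\phi\, I(y)}{N+\phi\, I(y)}$, where $y\in\Omega$ and $0<\phi\in C(\Ob)$.
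\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we may assume that $A$ is smooth. Let $0\le b\in C_c^\infty(0,1)$ have integral one. For (i), take $\beta=0$ and $\gamma=\tau^{-1}b(t/\tau)\log(1/A)$. For (ii), take $\gamma=0$ and $\beta=\tau^{-1}b(t/\tau)\log A$. In the time variable $t/\tau$, the diffusion rates are $\tau d_S$ and $\tau d_I$. The reaction is Lipschitz in $(S,I)$, and $P_s$ tends to the identity uniformly on compact subsets of $C(\Ob)$ as $s\to0$. By Gronwall's inequality, the time-$\tau$ maps converge as $\tau\to0$ to those of the kinetic equations. These multiply $I$, respectively $I/S$, by $A$, as required.

For (iii), apply (ii) with a constant $A$, then halve $I$ by (i), and let $A\to\infty$.

For (iv), let $\chi\in C(\Ob)$ be positive with $\int\chi=1$, and let $\tau>0$. For small $\delta>0$, apply in turn (i) with $A=\delta\chi$, the map $D_\tau$, and (ii) with $A=\phi/(\delta P_{d_I\tau}\chi)$. As $\delta\to0$, this composition converges to
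\[
(N,I)\mapsto\Big(\widetilde N,\frac{\widetilde N\phi Q}{\widetilde N+\phi Q}\Big),\qquad \widetilde N=P_{d_S\tau}N,\quad Q=\frac{P_{d_I\tau}(\chi I)}{P_{d_I\tau}\chi}.
\]
Let $\chi$ converge weakly to the Dirac mass at $y$. Since $\Gamma(d_I\tau,\cdot,\cdot)$ is positive and continuous, $Q\to I(y)$ uniformly on $\Ob$. Finally, let $\tau\to0$.
\end{proof}

Let $G_d(\xi)=(4\pi d)^{-n/2}e^{-|\xi|^2/(4d)}$. Since $d_S\ne d_I$, there is a nonzero function $0\le\psi\in C_c(\R^n)$ supported in $\{G_{d_S}>G_{d_I}\}$. Define
\[
H(z)=1-\int_{\R^n}(G_{d_S}-G_{d_I})\frac{z\psi}{1+z\psi}\,d\xi,\qquad z>0 .
\]
Then $H'<0$ and $c_0\le H<1$, where $c_0=1-\int(G_{d_S}-G_{d_I})_+>0$. For $u,v>0$ define
\begin{equation}\label{rec}
u_0=u,\qquad u_{j+1}=u_jH(\kappa_jv/u_j),\qquad \kappa_j=2H(1)^j .
\end{equation}
Fix two distinct points $x_0,x_1\in\Omega$.

\begin{lemma}\label{reduce}
{\sc (Reduction)} For every integer $L\ge1$ and every $c>0$, the map
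\[
\Psi(N,I)=\Big(\overline N,\ \frac{c\,\overline N u_L}{\overline N+c\,u_L}\Big),\qquad u_L=u_L\big(N(x_0),I(x_1)\big),
\]
whose values are pairs of constant functions, is attainable.
\end{lemma}

\begin{proof}
Write $u=N(x_0)$ and $v=I(x_1)$.

{\it Claim 2. Given a compact set $\mc K\subset\mc X$ and $\kappa,\delta>0$, there are $\sigma>0$ and an attainable map $(N,I)\mapsto(\widehat N,\widehat I)$ such that on $\mc K$}
\[
\Big|\log\frac{\widehat N(x_0)}{uH(\kappa v/u)}\Big|<\delta,\qquad \Big|\log\frac{\widehat I(x_1)}{\sigma v}\Big|<\delta .
\]

Assume this for the moment, and let $\mc K$ be compact. Apply the claim $L$ times, each time on the image of $\mc K$ under the preceding maps. At step $j+1$ use $\kappa=\kappa_j/(\sigma_1\cdots\sigma_j)$, where $\sigma_1,\dots,\sigma_j$ are the constants obtained so far. After $j$ steps, the value of $I$ at $x_1$ equals $\sigma_1\cdots\sigma_jv$ up to a factor between $e^{-j\delta}$ and $e^{j\delta}$. Hence the final value of $N$ at $x_0$ tends to $u_L(u,v)$ as $\delta\to0$, uniformly on $\mc K$.

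It is therefore enough to show that
\begin{equation}\label{read}
(N,I)\mapsto\Big(\overline N,\ \frac{c\,\overline N\,N(x_0)}{\overline N+c\,N(x_0)}\Big)
\end{equation}
is attainable. Apply Lemma \ref{elem}(iii) and then $C_{x_0,\sigma}$. This makes $I$ equal to $\frac\sigma2N(x_0)(1+O(\sigma))$. Next apply $D_\infty=\lim_{\tau\to\infty}D_\tau$, which replaces both components by their means, and then $C_{x_0,2c/\sigma}$. As $\sigma\to0$ we obtain \eqref{read}.

To prove Claim 2, consider the map $D_{h^2}\circ C_{x_1,\phi}$ with
\[
\phi(x)=\sigma+\kappa\,\psi\big((x-x_0)/h\big).
\]
As $h\to0$, the kernel $h^n\Gamma(dh^2,x_0,x_0+h\xi)$, extended by zero, converges to $G_d(\xi)$ in $L^1(\R^n)$. Indeed, it has integral one and dominates the rescaled Dirichlet kernel of a ball about $x_0$, which increases to $G_d$. By equicontinuity of $\mc K$, we have uniformly on $\mc K$
\[
\widehat N(x_0)\to u-\int_{\R^n}(G_{d_S}-G_{d_I})\frac{u(\sigma+\kappa\psi)v}{u+(\sigma+\kappa\psi)v}\,d\xi,
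\qquad
\widehat I(x_1)\to\frac{N(x_1)\sigma v}{N(x_1)+\sigma v}.
\]
As $\sigma\to0$, the first limit tends to $uH(\kappa v/u)$ and the second is $\sigma v(1+O(\sigma))$. So it suffices to choose first $\sigma$ and then $h$ small.
\end{proof}

\noindent{\it Proof of Theorem \ref{ThP}.}
(i) If $d_S=d_I$, then $W$ is a periodic solution of the heat equation. It is therefore a constant, determined by the mass. For two positive periodic solutions the maximum of $J_1/J_2$ is attained, and the argument of Lemma \ref{slide} gives $J_1\le J_2$. By symmetry the solutions coincide.

(ii) By homogeneity we may assume that $\overline N=1$. Take $c=H(1)^{-L}$ in Lemma \ref{reduce}, so that
\[
\Psi(N,I)=\big(1,F(N(x_0),I(x_1))\big),\qquad F=\frac{u_L}{u_L+H(1)^L}.
\]
The right-hand side of the recursion \eqref{rec} increases with $u_j$ and decreases with $v$, so $F(1,\cdot)$ is decreasing. Since $c_0^L\le u_L(1,v)\le1$, it takes values in $[2a,1-2a]$ for some $a\in(0,1/4)$.

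At $(u,v)=(1,1/2)$ we have $u_j=H(1)^j$ and $F=1/2$. Let $E_j=\partial\log u_j/\partial\log v$ at this point, and let $\alpha=-H'(1)/H(1)>0$. Then $E_0=0$ and $E_{j+1}=E_j-\alpha(1-E_j)$. Hence
\[
\partial_vF(1,1/2)=\tfrac12E_L=\tfrac12\big[1-(1+\alpha)^L\big].
\]
Fix $L$ so that this number is less than $-1$. For small $b>0$ we then have $F(1,\frac12-b)>\frac12+b$ and $F(1,\frac12+b)<\frac12-b$. Set
\[
A_-=[a,\tfrac12-b],\qquad A_+=[\tfrac12+b,1-a].
\]
There is $\delta\in(0,a)$ such that $F$ maps $[1-\delta,1+\delta]\times A_\pm$ into the interior of $A_\mp$.

Let $\mc K_\pm$ consist of the pairs $(N,I)$ with $\overline N=1$ such that
\begin{equation}\label{Kdef}
|N-1|\le\delta,\qquad I(\Ob)\subset A_\pm,\qquad \operatorname{Lip}N\le1,\qquad\operatorname{Lip}I\le1 .
\end{equation}
These are disjoint, nonempty, compact convex subsets of $\mc X$. Choose an exact map $\Phi$ close to $\Psi$ on $\mc K_+\cup\mc K_-$. The linear map $D_1$ fixes constant pairs and is bounded from $C(\Ob)^2$ to $C^1(\Ob)^2$. So $D_1\circ\Phi$ is close to $\Psi$ in $C^1(\Ob)^2$. It therefore maps $\mc K_\pm$ into $\mc K_\mp$, with a uniform margin in each condition of \eqref{Kdef}.

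The square $(D_1\circ\Phi)^2$ is the Poincar\'e map of \eqref{SIS} for some smooth, nonnegative, $T$-periodic $\beta$ and $\gamma$. Add $\delta'(2+\cos(2\pi t/T))$ to both coefficients. They become positive, and their minimal period is $T$. By Gronwall's inequality and the bound $\|P_s\|_{C\to C^1}\le C(1+s^{-1/2})$, the Poincar\'e map changes by $O(\delta')$ in $C^1(\Ob)^2$, uniformly on $\mc K_\pm$. For small $\delta'>0$ it still maps each of $\mc K_+$ and $\mc K_-$ into itself. Schauder's theorem gives a fixed point in each set, and hence two distinct positive $T$-periodic solutions of the same mass. \qed

\section{An application}

Individuals may reduce their contacts when the local prevalence $I/N$ is high. This leads to the system
\begin{equation}\label{beh}
\begin{cases}
S_t=d_S\Delta S-\beta(x)\,q(I/N)\dfrac{SI}{N}+\gamma(x)I,\\[2mm]
I_t=d_I\Delta I+\beta(x)\,q(I/N)\dfrac{SI}{N}-\gamma(x)I,
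\end{cases}
\end{equation}
with Neumann conditions. We assume that $q\in C^2([0,1])$ is positive and nonincreasing, with $q(0)=1$. The number $\mc R_0$ is unchanged.

\begin{theorem}\label{ThA}
Assume (A1)--(A3) and $\mc R_0>1$, and let $\ve_0$ be as in Theorem \ref{ThG}. If $|d_S/d_I-1|\le\ve_0$, then \eqref{beh} has a unique endemic equilibrium of each mass. It is locally exponentially stable among solutions of that mass, and attracts all of them.
\end{theorem}

\begin{proof}
The function $r(x,i)=\beta(x)q(i)(1-i)-\gamma(x)$ satisfies \eqref{rprop}, so Sections 2--4 apply without change. The proof of Theorem \ref{ThG} includes the existence and uniqueness of the equilibrium.
\end{proof}

The admissible range of $d_S/d_I$ does not depend on $q$. Within it, an instantaneous behavioral response cannot produce recurrent outbreaks, however steep that response is.

\end{document}
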